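\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{Meridian discs, choices of faces, and moves on generalized
Mom-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pervova proved that any two full weak protoMom-structures
internal on a compact connected orientable $3$-manifold with
non-empty boundary and no boundary spheres are related by admissible
M- and C-moves. We give a short proof of this theorem. A structure is
completed to an ideal triangulation by cutting each complementary
solid torus along a folded meridian disc and coning the resulting
ball. The maximal structures carried by one triangulation are then
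compared by letting each tetrahedron choose one of its faces. The
only substantial result we quote is the Matveev-Piergallini theorem,
on which the original proof also relies.
\end{abstract}

\section*{Introduction}

The subject of this note is a calculus for the handle decompositions
known as \emph{Mom-structures}. Gabai, Meyerhoff, and Milley
developed these decompositions in their work on hyperbolic
$3$-manifolds of small volume~\cite{GMM1,GMM2}. Informally, one
starts from a collar of a boundary torus and adds $1$-handles and
triangular $2$-handles until only solid tori and collars of other
cusps are left. Pervova~\cite{Per} allowed the base of the
construction to be any surface without spherical components, and
called the resulting objects \emph{protoMom-structures}. Her main
theorem, which is Theorem~\ref{main:thm} below, says that two kinds
of moves suffice to relate all the full weak protoMom-structures
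internal on a given manifold. An \emph{M-move} trades a $2$-handle
for a neighbouring one, and a \emph{C-move} creates or cancels a pair
of handles.

The proof in~\cite{Per}, the only earlier one known to us, has three
parts. First, a structure is enlarged by C-moves until it contains
all the edges of some ideal triangulation. This is done by
simplifying triangulations of the torus, through a case analysis on
the valences of the vertices, and by inserting layered solid
tori~\cite{JR}. Second, the structures containing all the edges of a
fixed triangulation are connected by M-moves. This is done by nested
inductions on three-coloured graphs, using five auxiliary moves.
Third, the Matveev-Piergallini theorem is used to change the
triangulation.

We keep this plan and the short third part, and we replace the two
long parts. For the first, we put a fold in the boundary of a
meridian disc before cutting along it. The fold produces a vertex of
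valence $1$ on the boundary of the resulting ball, and the ball is a
cone from that vertex, however degenerate its boundary triangulation
may be. No cases arise and no layered triangulations are needed. For
the second, we record a structure by assigning to each tetrahedron
one of the omitted faces. Two assignments can then be compared by
correcting one value at a time, and each correction is an M-move.

Some of the ingredients are familiar. Coning a ball from a boundary
vertex is a standard way to triangulate it. Lackenby~\cite{Lac}
divides $2$-cells into triangles, caps off with a triangulated ball,
and follows Pachner moves in his study of thickenable group
presentations. Our assignments express the known fact that bicircular
matroids are transversal~\cite{Mat}, and stepwise exchange arguments
are common for matroids and matchings, see for instance~\cite{Ito}.
We use no result from these three papers, nor from~\cite{Per}.

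Section~\ref{prelim:sec} fixes the terminology.
Sections~\ref{trn:sec} and~\ref{choice:sec} contain the two new
arguments, and in Section~\ref{moves:sec} we recall the moves and
deduce the theorem. We work in the piecewise linear category.

\section{Preliminaries and terminology}\label{prelim:sec}

Throughout, $N$ is a compact connected orientable $3$-manifold whose
boundary $\Sigma$ is non-empty and has no spherical components.
Handle structures and triangulations in $N$ are considered up to
isotopy. In all triangulations, simplices may be glued to themselves
and to each other several times.

\paragraph{Triangular structures and protoMom-structures}
By a \emph{triangular structure} we mean a submanifold $M\subset N$
decomposed into a collar $\Sigma\times[0,1]$ of
$\Sigma=\Sigma\times\{0\}$, some $1$-handles attached to
$\Sigma\times\{1\}$, and some $2$-handles, each of which runs exactly
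three times along $1$-handles, counting with multiplicity. The
$1$-handles meet $\Sigma\times\{1\}$ in discs called \emph{islands},
and the $2$-handles meet it in discs called \emph{bridges}. These
discs cut the rest of $\Sigma\times\{1\}$ into \emph{lakes}, and $M$
is \emph{full} if every lake is a disc. The components of the closure
of $N\setminus M$ will be called the \emph{regions} of $M$.

\begin{defn}
A \emph{weak protoMom-structure internal on $N$} is a triangular
structure all of whose regions are solid tori.
\end{defn}

This is the notion for which the moves of~\cite{Per} are defined.
There it is written as a triple $(M,\Sigma,\Delta)$, with $\Delta$
the decomposition, and $M$ is pushed off $\partial N$ by a collar. We
will simply say \emph{protoMom-structure}, leaving ``weak'' and
``internal on $N$'' understood.

\paragraph{Expansions and collapses}
An \emph{expansion} of a triangular structure adds one $1$-handle
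$H$, together with one $2$-handle that runs once along $H$ and twice
along the old $1$-handles. The inverse operation is an
\emph{elementary collapse}. The two handles cancel, so neither
operation changes the regions up to homeomorphism. In particular,
both take protoMom-structures to protoMom-structures.

\paragraph{Ideal triangulations}
An \emph{ideal triangulation} $\tau$ of $N$ is a decomposition into
truncated tetrahedra whose truncation triangles make up $\Sigma$. Its
edges and faces thicken to $1$-handles and $2$-handles on a collar of
$\Sigma$, and we use the same symbol for a cell and for its
thickening.

\begin{defn}
A protoMom-structure is \emph{$\tau$-maximal} if its $1$-handles are
all the edges of $\tau$ and its $2$-handles are some of the faces of
$\tau$.
\end{defn}

A \emph{$(2\to3)$-move} removes a face shared by two distinct
tetrahedra, and divides their union into three tetrahedra by means of
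one new edge and three new faces. Each new face has the new edge as
exactly one of its sides. We will use the following theorem, which
goes back to~\cite{Matv,Pier}. Proofs in the form stated here, up to
isotopy, are given in \cite[Theorem~2.3]{Am} and
\cite[Theorem~1.4]{RST}.

\begin{thm}[Matveev, Piergallini, Amendola]\label{MP:thm}
Any two ideal triangulations of $N$, each with at least two
tetrahedra, are related by a finite sequence of $(2\to3)$-moves and
their inverses.
\end{thm}

\section{From protoMom-structures to ideal
triangulations}\label{trn:sec}

In this section we enlarge a full protoMom-structure to a maximal
one, working in one region at a time.

\paragraph{The boundary of a region}
In a full triangular structure every $1$-handle meets a $2$-handle.
Otherwise one of its islands and the surrounding lake would form a
spherical component of $\Sigma\times\{1\}$. The boundary of a region
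is therefore tiled by discs of three kinds: lakes, \emph{strips}
running lengthwise along the $1$-handles, and \emph{hexagons}, two on
each $2$-handle. As in~\cite{Per}, we regard these discs as the
thickened vertices, edges, and triangles of a triangulation of that
boundary.

\begin{thm}\label{expand:thm}
Every full protoMom-structure $M$ can be transformed by expansions
into a $\tau$-maximal one, for some ideal triangulation $\tau$ of $N$
with at least two tetrahedra.
\end{thm}

\begin{proof}
There is at least one region, since $M$ has no $3$-handles. We carry
out the following four steps in each region $W$.

\medskip\noindent\emph{Step 1: folding a meridian.} Let $E$ be a
meridian disc of the solid torus $W$. Isotope $E$ so that $\partial
E$ avoids the hexagons and meets the strips in lengthwise arcs, which
we call \emph{passages}. There is at least one passage, because
$\partial E$ is essential in $\partial W$ and the lakes are discs. By
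a further isotopy, fold one passage into a zigzag: three adjacent
parallel passages, running forth, back, and forth, joined by two
short U-turns in the lakes at the ends of the strip.

There are now $n\geqslant3$ passages. We view $E$ as a truncated
$n$-gon, whose sides are the passages and whose corners
$p_1,\ldots,p_n$ are the arcs of $\partial E$ in the lakes. We number
the corners cyclically so that $p_2$ is one of the two U-turns.

\medskip\noindent\emph{Step 2: cutting along the disc.} The diagonals
$d_i=p_1p_i$, for $3\leqslant i\leqslant n-1$, divide $E$ into the
truncated triangles $t_i=p_1p_{i-1}p_i$, for $3\leqslant i\leqslant
n$. Thicken the diagonals to $1$-handles and the triangles to
$2$-handles. Adding to $M$ the pairs
\begin{equation}\label{first:eq}
(d_3,t_3),\ \ldots,\ (d_{n-1},t_{n-1})
\end{equation}
in this order is a sequence of expansions, empty if $n=3$. Indeed,
each of the two sides of $t_i$ other than $d_i$ is a passage or the
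preceding diagonal.

Adding $t_n$ as well amounts to cutting $W$ along $E$, and leaves a
ball $B$. The new lakes are obtained by cutting the old ones along
the arcs $p_i$, so they are discs and $\partial B$ is triangulated.
No diagonal ends at $p_2$, so the small lake enclosed by this U-turn
touches just one end of one strip. It is thus a vertex $v$ of valence
$1$ in $\partial B$.

\medskip\noindent\emph{Step 3: coning the ball.} The only triangle of
$\partial B$ at $v$ has its two sides at $v$ glued to each other.
Hence it is the cone $v*c$ over its third side $c$, which is a loop
based at a vertex $u\neq v$. The remaining triangles of the sphere
$\partial B$ form a disc $D$ with $\partial D=c$.

The abstract cone $v*D$ is a ball, with one tetrahedron for each
triangle of $D$. Its boundary is $D\cup(v*c)$, which is exactly the
triangulated sphere $\partial B$. Extend this identification of
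spheres to the balls. We obtain a triangulation of $B$ that agrees
with the given one on $\partial B$ and has no interior vertices. Its
interior edges are the $v*w$, with $w\neq u$ a vertex of $D$, and its
interior faces are the $v*e$, with $e\neq c$ an edge of $D$.

Do this in every region, truncate the vertices (which correspond to
the lakes), and shrink the handles of $M$ and the handles $d_i,t_i$
to their cores. The cones then fit together into an ideal
triangulation $\tau$ of $N$. Its edges are the $1$-handles of $M$,
the diagonals, and the interior edges of the cones. Its faces are the
$2$-handles of $M$, the triangles $t_i$, and the interior faces of
the cones. Since $D$ contains all the triangles of the torus
$\partial W$, there are at least two tetrahedra.

\medskip\noindent\emph{Step 4: adding the remaining edges.} The
$1$-skeleton of $D$ is connected, so we can list its vertices as
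$w_0=u,w_1,\ldots,w_k$ in such a way that each $w_j$ with $j>0$ is
joined to an earlier vertex by an edge $e_j$. After the
expansions~\eqref{first:eq}, and without adding $t_n$, add the pairs
\begin{equation}\label{second:eq}
(v*w_1,\,v*e_1),\ \ldots,\ (v*w_k,\,v*e_k)
\end{equation}
in this order. The sides of $v*e_j$ are $v*w_j$, $e_j$, and some
$v*w_i$ with $i<j$. The edges $e_j$ and $v*w_0$ lie on $\partial B$,
so they run along $1$-handles that are already present. Each addition
is therefore an expansion.

\medskip Once \eqref{first:eq} and \eqref{second:eq} have been
performed in all the regions, we have a protoMom-structure made of
all the edges and some of the faces of $\tau$.
\end{proof}

\section{Choices of faces}\label{choice:sec}

We now fix an ideal triangulation $\tau$ of $N$ and describe the
$\tau$-maximal structures. Let $G$ be the dual graph, which has a
vertex for each tetrahedron and an edge for each face. It is
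connected and $4$-valent.

\begin{defn}
A \emph{choice} is an injective map $f$ from the tetrahedra of $\tau$
to the faces of $\tau$, such that $f(t)$ is a face of $t$ for every
$t$. We denote by $M_f$ the triangular structure made of all the
edges of $\tau$ and of the faces that are not in the image of $f$.
\end{defn}

\begin{lemma}\label{choice:lem}
The $\tau$-maximal protoMom-structures are exactly the $M_f$.
Moreover, any face shared by two distinct tetrahedra is in the image
of some choice.
\end{lemma}

\begin{proof}
Consider a triangular structure made of all the edges and some of the
faces of $\tau$. Let $\Gamma\subset G$ consist of all the vertices of
$G$ and of the edges dual to the omitted faces. The regions are
orientable handlebodies that thicken the components of $\Gamma$. So
they are all solid tori if and only if
\begin{itemize}
\item[$(*)$] each component of $\Gamma$ has as many edges as
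vertices.
\end{itemize}
If the omitted faces form the image of a choice $f$, then $f$ is a
bijection from the vertices to the edges of each component, and $(*)$
holds. Conversely, if $(*)$ holds then each component is a tree plus
one extra edge. Root the tree at an end of the extra edge. Assign the
extra edge to the root, and assign to every other vertex the first
edge of its path to the root in the tree. This is a choice whose
image is the set of omitted faces.

For the last assertion, the edge of $G$ dual to the given face is not
a loop, so it belongs to a maximal tree. As $G$ has twice as many
edges as vertices, we can add one more edge to this tree, and the
resulting $\Gamma$ satisfies $(*)$.
\end{proof}

\begin{lemma}\label{exchange:lem}
Given choices $f$ and $g$, there are choices $f=f_0,f_1,\ldots,f_m$
such that consecutive ones differ at exactly one tetrahedron and
$M_{f_m}=M_g$.
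\end{lemma}

\begin{proof}
If $f$ and $g$ have the same image then $M_f=M_g$. Otherwise, since
the two images have the same size, some $g(t)$ is not in the image of
$f$. Redefine $f(t)$ to be $g(t)$. The result is again a choice, and
it agrees with $g$ at one more tetrahedron, so we conclude by
induction.
\end{proof}

\section{The moves and the main theorem}\label{moves:sec}

It remains to express the two preceding sections in terms of the
moves of \cite[Section~4]{Per}.

\subsection{The two types of moves}

A move on a protoMom-structure is called \emph{admissible} if its
result is again a protoMom-structure.

\paragraph{M-moves}
Let $\alpha$ be a $2$-handle of a protoMom-structure $M$, and let $H$
be a $1$-handle that it meets. Suppose that $\ell\subset\partial M$
is a simple closed curve which
\begin{enumerate}
\item[(a)] misses the $2$-handles;
\item[(b)] runs exactly three times along $1$-handles;
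\item[(c)] runs along $H$, where the attaching curves of the other
$2$-handles do not separate it from that of $\alpha$;
\item[(d)] bounds a disc in the complement of $M$.
\end{enumerate}
The corresponding \emph{M-move} deletes $\alpha$ and attaches a
$2$-handle along $\ell$. The inverse of an admissible M-move is an
admissible M-move.

\paragraph{C-moves}
The \emph{C-moves} are the expansions and the elementary collapses,
and they are always admissible. In~\cite{Per} an expansion is
specified by an arc of $\partial M$ that misses the $2$-handles and
runs along a $1$-handle, across a lake, and again along a $1$-handle
(possibly the same one). The new $1$-handle is parallel to this arc.
Up to isotopy every expansion has this form: the arc is the part of
the attaching curve of the new $2$-handle that lies on $M$, and the
core of that $2$-handle provides the parallelism.

\subsection{Connecting the structures}

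We can now state Pervova's theorem. As in~\cite{Per}, the
intermediate structures are not required to be full.

\begin{thm}\label{main:thm}
Let $N$ be a compact connected orientable $3$-manifold with non-empty
boundary and no spherical boundary components. Given two full weak
protoMom-structures internal on $N$, one can pass from the first to
the second by finitely many admissible M-moves and C-moves.
\end{thm}

We first treat the structures that are maximal for the same
triangulation.

\begin{prop}\label{same:prop}
For any ideal triangulation $\tau$ of $N$, all the $\tau$-maximal
protoMom-structures are related by admissible M-moves.
\end{prop}

\begin{proof}
By Lemmas~\ref{choice:lem} and~\ref{exchange:lem}, it is enough to
relate $M_f$ to $M_{f'}$ when the choices $f$ and $f'$ differ at a
single tetrahedron $t$. Put $\beta=f(t)$ and $\alpha=f'(t)$. Then
$M_{f'}$ is obtained from $M_f$ by deleting $\alpha$ and adding
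$\beta$. Let $\ell$ be the attaching curve of $\beta$, which
satisfies (a), (b), and (d) because $\beta$ is a face of $\tau$
omitted from $M_f$. Any two faces of a tetrahedron share an edge, so
$\alpha$ and $\beta$ are consecutive around some edge $H$ of $t$.
This gives (c). Hence we have an M-move, which is admissible by
Lemma~\ref{choice:lem}.
\end{proof}

\paragraph{Proof of Theorem~\ref{main:thm}}
By Theorem~\ref{expand:thm}, C-moves make each of the two structures
maximal for an ideal triangulation with at least two tetrahedra. In
view of Theorem~\ref{MP:thm} and Proposition~\ref{same:prop}, it
suffices to show the following: if $\tau_2$ is obtained from $\tau_1$
by a $(2\to3)$-move, then some $\tau_1$-maximal structure is related
to some $\tau_2$-maximal one.

For this we argue as in~\cite{Per}. By Lemma~\ref{choice:lem} there
is a $\tau_1$-maximal structure that omits the face removed by the
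move. All its handles are edges and faces of $\tau_2$, and the only
edge of $\tau_2$ that it lacks is the new one. Adding this edge
together with one of the three new faces is an expansion, and the
result is $\tau_2$-maximal.\hfill$\square$

\begin{rem}
In Theorem~\ref{main:thm}, fullness can be weakened to the presence
of at least one $1$-handle. Indeed, $M$ is connected because its
regions have connected boundary, so in this case every component of
$\Sigma\times\{1\}$ contains an island. Then every lake has non-empty
boundary, and each of its boundary circles meets an island. A lake
that is not a disc therefore contains a non-separating arc with both
ends on islands. Prolong this arc at both ends along the adjacent
$1$-handles, and perform the corresponding expansion. Up to
homeomorphism, the only effect on the lakes is to cut the given one
along the arc, which lowers its first Betti number. So finitely many
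C-moves make $M$ full. The only protoMom-structure without
$1$-handles is the bare collar in a solid torus, and no move applies
to it.
\end{rem}

\end{document}
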